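\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\lvl}{lvl}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\trgt}{trgt}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Park}{Park}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\mm}{\mathbf{m}}
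\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SP}{\#\mathsf{P}}

\begin{document}

\title{Merino's theorem for strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merino's theorem identifies the level enumerator of the recurrent sandpiles on an undirected graph with a specialization of the Tutte polynomial. Chan extended it to Eulerian digraphs, using the greedoid polynomial, and asked what happens without the Eulerian hypothesis. For every strongly connected digraph we give a closed formula for the Biggs-Merino polynomial, as a signed sum over the cyclic compositions of the period vector. We also construct a greedoid on the edge set that has it as its greedoid polynomial. Neither involves a sink. We then prove two limits on such results. Branching greedoids suffice for all digraphs on $n$ vertices only when $n\le 3$. Deciding whether a given coefficient is nonzero is $\Sigma_2^p$-complete, so the coefficients have no interpretation in $\SP$ unless the polynomial hierarchy collapses. The same completeness holds for the least number of chips in an infinite chip-firing game.
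\end{abstract}

\maketitle

\section{Introduction}

What is left of Merino's theorem when the digraph is not Eulerian? In this paper we show that the identity survives on every strongly connected digraph, while its interpretation by arborescences does not.

Let $G=(V,E)$ be a strongly connected digraph, and let $s\in V$. In the \emph{abelian sandpile model} with sink $s$, a vertex $v\ne s$ holding at least $\outdeg(v)$ chips may pass one chip along each outgoing edge, and chips that reach $s$ disappear. The \emph{level} of a configuration is its number of chips. Two polynomials record the levels of the recurrent configurations:
\[
\Cc(G,s;y):=\sum_{\cc}y^{\lvl(\cc)+\outdeg(s)},\qquad
\B(G,s;y):=\sum_{[\cc]}y^{\lvl([\cc])+\outdeg(s)}.
\]
The first sum runs over the recurrent configurations. The second runs over their classes under an equivalence relation of Perrot and Pham~\cite{PP16}, and the level of a class is the largest level of its members (Definition~\ref{d:classes}). It is called the \emph{Biggs-Merino polynomial}. The two polynomials agree when $G$ is Eulerian.

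For an undirected graph, Merino~\cite{Mer97} proved that $\Cc(G,s;y)$ is a power of $y$ times the Tutte specialization $\mathcal T(G;1,y)$. Perrot and Pham~\cite{PP16} proved that $\Cc(G,s;y)$ is independent of $s$ for Eulerian digraphs, and conjectured that $\B(G,s;y)$ is independent of $s$ in general. Chan~\cite{Chan} proved this conjecture. For Eulerian digraphs he proved more: both polynomials equal the greedoid polynomial of the branching greedoid, which counts arborescences by external activity. T\'othm\'er\'esz~\cite{Tot24} later gave an Ehrhart-theoretic description, again in the Eulerian case.

Chan asked whether, for non-Eulerian digraphs, the two polynomials have an expression that does not use the sandpile model, and whether they are greedoid polynomials~\cite[Question~6.1]{Chan}. We answer both questions affirmatively.

Let $\Delta$ be the Laplacian of $G$, and let $\rr$ be its primitive period vector, that is, the smallest positive integer vector with $\Delta\rr=0$. A \emph{necklace} is a sequence $\sigma=(\pp_1,\dots,\pp_k)$ of nonzero vectors in $\N^V$ with sum $\rr$, considered up to cyclic rotation. Its \emph{length} and \emph{width} are
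\[
\ell(\sigma):=k,\qquad
w(\sigma):=\sum_{v\in V}\ \max_{1\le j\le k}\big(\Delta(\pp_1+\dots+\pp_j)\big)(v).
\]

\begin{theorem}[Necklace formula]\label{t:formula}
Let $G$ be a strongly connected digraph. Then for every $s\in V$,
\[
\B(G,s;y)=\frac{1}{(y-1)^{|V|-1}}\sum_{\sigma}(-1)^{\ell(\sigma)-1}\,y^{|E|-w(\sigma)},
\]
where the sum runs over all necklaces.
\end{theorem}

The right side does not mention $s$, so Theorem~\ref{t:formula} contains the conjecture of Perrot and Pham. For Eulerian $G$ it reduces to Chan's version of Merino's theorem (Section~\ref{ss:eulerian}). Proposition~\ref{p:Cformula} is the companion formula for $\Cc(G,s;y)$.

In the Eulerian case, necklaces are cyclically ordered partitions of $V$. These index the free resolutions of Manjunath and Sturmfels~\cite{MS13} and of O'Carroll and Planas-Vilanova~\cite{OP17}. The latter paper treats all strongly connected digraphs, but for the lattice spanned by the rows of our $\Delta$. Sandpiles require the column lattice, for which no formula can have a number of terms bounded in terms of $|V|$ (Lemma~\ref{l:example}). General resolutions of lattice ideals~\cite{BS98,BM14} also give alternating sums, over complexes that must first be computed from the lattice. The index set in Theorem~\ref{t:formula} is explicit and depends only on $\rr$.

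We write $\lambda(\Gamma;y)$ for the greedoid polynomial of a greedoid $\Gamma$.

\begin{theorem}[Merino's theorem for strongly connected digraphs]\label{t:greedoid}
Let $G$ be a strongly connected digraph.
\begin{enumerate}
\item There is an interval greedoid $\Gamma(G)$ of rank $|V|-1$ on the ground set $E$, constructed without choosing a sink, such that $\lambda(\Gamma(G);y)=\B(G,s;y)$ for every $s\in V$.
\item For every $s\in V$ there is an interval greedoid $\Gamma(G,s)$ of rank $|V|-1$ on $E$ such that $\lambda(\Gamma(G,s);y)=\Cc(G,s;y)$.
\end{enumerate}
\end{theorem}

The same construction shows that the coefficient sequences of greedoid polynomials are exactly the $O$-sequences (Theorem~\ref{t:Oseq}). This answers \cite[Question~6.2]{Chan} and proves its converse.

The greedoids of Theorem~\ref{t:greedoid} are obtained by shifting. They need not be branching greedoids, even for Eulerian $G$, and we give no fast test for their feasible sets. One would prefer a theorem that keeps these two features of the Eulerian case. The remaining results show that the first cannot be kept, and that the second cannot be kept unless the polynomial hierarchy collapses.

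\begin{theorem}\label{t:branching}
If $G$ is a strongly connected digraph with at most three vertices, then $\B(G,s;y)$ and $\Cc(G,s;y)$ are, up to powers of $y$, greedoid polynomials of branching greedoids. For every $n\ge4$ there is a strongly connected digraph $G$ with $n$ vertices, and a vertex $s$, for which neither polynomial has this form.
\end{theorem}

\begin{theorem}\label{t:hard}
Given a strongly connected digraph $G$, a vertex $s$ and an integer $k\ge0$, each of the following problems is $\Sigma_2^p$-complete, even for simple digraphs.
\begin{enumerate}
\item Is the coefficient of $y^k$ in $\B(G,s;y)$ nonzero?
\item Is the coefficient of $y^k$ in $\Cc(G,s;y)$ nonzero?
\item Does the sinkless chip-firing game on $G$ have a non-terminating configuration with at most $k$ chips?
\end{enumerate}
\end{theorem}

Hence, unless the polynomial hierarchy collapses to $\NP$, neither polynomial has coefficients in $\SP$, an efficiently testable greedoid, or an efficient subtraction-free deletion-contraction recurrence (Corollary~\ref{c:nogo}). The last statement is a partial answer to \cite[Question~6.3]{Chan}.

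Problem (iii) goes back to Bj\"orner and Lov\'asz~\cite{BL92}. It was known to be $\NP$-hard~\cite{PP15,KT15}, and Dubussy and Michalski~\cite{DM26} recently gave formulas for the minimum in terms of $\rr$. Deciding whether a \emph{given} configuration terminates is $\NP$-complete, by Farrell and Levine~\cite{FL16} for multigraphs and by Best, Devillers, Jan\v{c}ar and O\v{s}\v{t}\'adal~\cite{BDJO26} for simple digraphs.

Section~\ref{s:review} collects background and rewrites both polynomials in terms of finite abelian groups. Theorem~\ref{t:formula} is proved in Section~\ref{s:formula}, Theorem~\ref{t:greedoid} in Section~\ref{s:greedoid}, and Theorems~\ref{t:branching} and~\ref{t:hard} in Section~\ref{s:limits}. Section~\ref{s:remarks} lists open questions.

\section{Review of sandpiles and greedoids}\label{s:review}

Throughout, $G=(V,E)$ is a strongly connected digraph, with loops and multiple edges allowed. We put
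\[
n:=|V|,\qquad g:=|E|-|V|+1.
\]
If $n=1$, then both polynomials equal $y^{|E|}$ and there is nothing to prove. So we assume $n\ge2$.

For an integer vector $\zz$, we write $|\zz|$ for the sum of its entries. Unit vectors are written $\one_v$ or $\one_i$. Vectors are compared entrywise, $\qq<\qq'$ means that $\qq\le\qq'$ and $\qq\ne\qq'$, and $\qq\vee\qq'$ is the entrywise maximum.

The \emph{Laplacian} acts on $\Z^V$ by
\[
(\Delta\qq)(v):=\outdeg(v)\,\qq(v)-\sum_{e:\ \trgt(e)=v}\qq(\src(e)).
\]
We have $|\Delta\qq|=0$ for all $\qq$. The kernel of $\Delta$ is $\Z\rr$ for a vector $\rr$ with positive entries, and $\rr=(1,\dots,1)$ exactly when $G$ is Eulerian~\cite[Proposition~4.1]{BL92}. Directly from the definition,
\begin{equation}\label{e:mono}
\qq\le\qq'\ \text{ and }\ \qq(v)=\qq'(v)\quad\Longrightarrow\quad(\Delta\qq')(v)\le(\Delta\qq)(v).
\end{equation}
At each vertex, $\qq\vee\qq'$ agrees with $\qq$ or with $\qq'$. Therefore
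\begin{equation}\label{e:join}
\Delta(\qq\vee\qq')\le\Delta\qq\vee\Delta\qq'.
\end{equation}

\subsection{The sandpile model}
Fix $s\in V$. Let $Z_s:=\{\zz\in\Z^V\mid\zz(s)=0\}$, and let $\Delta_s\qq\in Z_s$ be $\Delta\qq$ with its entry at $s$ replaced by $0$. Then \eqref{e:join} also holds for $\Delta_s$, and
\begin{equation}\label{e:loss}
|\Delta_s\qq|=-(\Delta\qq)(s)\ge0\qquad\text{for all nonnegative }\qq\in Z_s.
\end{equation}

A \emph{configuration} is a nonnegative vector $\cc\in Z_s$, and $\lvl(\cc):=|\cc|$. \emph{Firing} a vertex $v\neq s$ replaces $\cc$ by $\cc-\Delta_s\one_v$, and is \emph{legal} if $\cc(v)\ge\outdeg(v)$. Every maximal sequence of legal firings from $\cc$ is finite, and all of them end at the same configuration $\cc^\circ$ \cite[Lemmas~2.2 and~2.4]{HLM08}.

\begin{definition}[Recurrent configurations and classes]\label{d:classes}
A configuration $\cc$ is \emph{recurrent} if for every configuration $\cc_1$ there is a configuration $\cc_2$ with $(\cc_1+\cc_2)^\circ=\cc$. Two recurrent configurations lie in the same \emph{class} if their difference is in $\Delta_s\Z^V$. The level of a class is the maximum level of its members.
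\end{definition}

We use the two groups
\[
K(G,s):=Z_s/\Delta_sZ_s,\qquad P(G,s):=Z_s/\Delta_s\Z^V.
\]

\begin{lemma}[{\cite[Section~2]{HLM08}}]\label{l:group}
Every element of $K(G,s)$ is represented by exactly one recurrent configuration. The order of $K(G,s)$ is the number of spanning trees of $G$ oriented toward $s$. \qed
\end{lemma}

The \emph{dual} of a recurrent configuration $\cc$ is the nonnegative vector $\cc^*\in Z_s$ with $\cc^*(v):=\outdeg(v)-1-\cc(v)$ for $v\ne s$. The next lemma is known; see Tran~\cite{Tran14} and Nguyen and Tran~\cite{NT17}. We include a short proof.

\begin{lemma}\label{l:dual}
Let $\cc$ be a recurrent configuration. If $\qq\in Z_s$ satisfies $\Delta_s\qq\le\cc^*$, then $\qq\le0$.
\end{lemma}

\begin{proof}
Put $\pp:=\qq\vee0$. By \eqref{e:join} we have $\Delta_s\pp\le\cc^*$. Suppose that $\pp\neq0$.

Let $\cc_1(v):=\pp(v)\outdeg(v)$, and choose $\cc_2$ with $(\cc_1+\cc_2)^\circ=\cc$. From $\cc_1+\cc_2$ we can legally fire each $v$ exactly $\pp(v)$ times, and then continue until we reach $\cc$. In this sequence, mark the last $\pp(v)$ firings of each vertex $v$. Let $v_0$ be the vertex of the earliest marked firing, and let $\uu\in Z_s$ count the firings from that one onward. Then $\uu\ge\pp$ and $\uu(v_0)=\pp(v_0)$. Just before that firing, $v_0$ holds at least $\outdeg(v_0)$ chips. By \eqref{e:mono},
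\[
\cc(v_0)\ge\outdeg(v_0)-(\Delta\uu)(v_0)\ge\outdeg(v_0)-(\Delta\pp)(v_0).
\]
Hence $(\Delta\pp)(v_0)>\cc^*(v_0)$, a contradiction.
\end{proof}

\subsection{Growth polynomials}

\begin{definition}[Growth polynomial]
Let $A$ be a finite abelian group with generators $a_1,\dots,a_d$. The \emph{length} $\|x\|$ of $x\in A$ is the least value of $|\ff|$ over all $\ff\in\N^d$ with $\sum_i\ff(i)a_i=x$. The \emph{growth polynomial} is $W(t):=\sum_{x\in A}t^{\|x\|}$.
\end{definition}

Removing one generator from a shortest expression leaves a shortest expression. So the coefficient of $t^j$ in $W$ is nonzero exactly when $0\le j\le\deg W$. We write $W_K$ and $W_P$ for the growth polynomials of $K(G,s)$ and $P(G,s)$ with the generators $\one_v$, $v\ne s$.

\begin{proposition}\label{p:growth}
Let $G$ be a strongly connected digraph, and let $s\in V$. Then
\[
\Cc(G,s;y)=y^gW_K(1/y),\qquad\B(G,s;y)=y^gW_P(1/y).
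\]
In particular, $W_K$ and $W_P$ have degree at most $g$.
\end{proposition}

\begin{proof}
For a recurrent $\cc$ we have $\lvl(\cc)+\outdeg(s)=g-|\cc^*|$. By Lemma~\ref{l:group}, the duals $\cc^*$ form a system of representatives for $K(G,s)$. If $\ff=\cc^*-\Delta_s\qq$ is nonnegative and $\qq\in Z_s$, then $\qq\le0$ by Lemma~\ref{l:dual}, and so $|\ff|\ge|\cc^*|$ by \eqref{e:loss}. Thus $|\cc^*|$ is the length of $\cc^*$ in $K(G,s)$. This proves the first identity.

Under $\cc\mapsto\cc^*$, the recurrent classes correspond to the fibers of $K(G,s)\to P(G,s)$. The length of an element of $P(G,s)$ is the least length in its fiber. This proves the second identity.
\end{proof}

\subsection{Greedoids}
We refer to \cite{BKL85,BZ92} for the following facts. A \emph{greedoid} $\Gamma$ consists of a finite ground set and a family $\F$ of \emph{feasible} subsets, subject to three axioms. The empty set is feasible. Every nonempty $X\in\F$ has an element $x$ with $X-x\in\F$. If $X,Y\in\F$ and $|X|>|Y|$, then $Y+x\in\F$ for some $x\in X\setminus Y$.

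The maximal feasible sets are the \emph{bases}, and their common size $d$ is the \emph{rank}. We call $\Gamma$ an \emph{interval greedoid} if the union of two feasible subsets of a feasible set is always feasible. The \emph{branching greedoid} of a rooted digraph has the edges as its ground set, and its feasible sets are the trees that contain the root and are directed away from it.

\begin{definition}[Greedoid polynomial]
The \emph{greedoid polynomial} of $\Gamma$ is
\[
\lambda(\Gamma;y):=\sum_{S}(y-1)^{|S|-d},
\]
where $S$ runs over the subsets of the ground set that contain a basis.
\end{definition}

Fix a total order on the ground set. For a basis $B$, let $\pi(B)$ be the lexicographically first ordering of $B$ whose initial segments are all feasible. An element $x\notin B$ is \emph{externally active} if $\pi(B)$ precedes $\pi(B')$ for every basis $B'$ of the form $B-b+x$. Let $\ext(B)$ be the number of such elements. By \cite[Theorem~6.1]{BKL85},
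\begin{equation}\label{e:activity}
\lambda(\Gamma;y)=\sum_{B}y^{\ext(B)}.
\end{equation}

\section{Proof of Theorem~\ref{t:formula}}\label{s:formula}

A class in $\Z^V/\Delta\Z^V$ is \emph{effective} if it contains a nonnegative vector. Its \emph{degree} is $|\ff|$ for any representative $\ff$. Let $H(t)$ be the generating function of the effective classes by degree.

\begin{lemma}\label{l:hilbert}
For every $s\in V$ we have $H(t)=W_P(t)/(1-t)$.
\end{lemma}

\begin{proof}
Fix $m\ge0$. Since $|\Delta\qq|=0$ for all $\qq$, replacing the entry at $s$ by $0$ gives a bijection from the classes of degree $m$ to $P(G,s)$. A class of degree $m$ is effective exactly when its image has a nonnegative representative with sum at most $m$. So the coefficient of $t^m$ in $H$ is the number of elements of $P(G,s)$ of length at most $m$.
\end{proof}

We will count each effective class once by means of an Euler characteristic. A \emph{chain} is a totally ordered subset of $\Z^V$, possibly empty.

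\begin{lemma}\label{l:cone}
Let $U\subseteq\Z^V$ be finite and closed under $\vee$. Then the sum of $(-1)^{|Y|}$ over all chains $Y\subseteq U$ is $1$ if $U$ is empty, and $0$ otherwise.
\end{lemma}

\begin{proof}
A nonempty $U$ has a largest element. Adding or removing it is a sign-reversing involution on the chains in $U$.
\end{proof}

\begin{definition}[Periodic chain]
A \emph{periodic chain} is a nonempty chain $X\subseteq\Z^V$ with $X+\rr=X$. Its \emph{length} $\ell(X)$ is the number of orbits of $\Z\rr$ on $X$.
\end{definition}

Equivalently, $X=\{\qq_0,\dots,\qq_{k-1}\}+\Z\rr$, where $\qq_0<\dots<\qq_{k-1}<\qq_0+\rr$ and $k=\ell(X)$. These chains are modeled on the simplices of Bestvina's normal form complex~\cite{Bes99}, with $\rr$ in the role of the Garside element.

\begin{lemma}\label{l:euler}
Let $Q\subseteq\Z^V$ be nonempty and closed under $\vee$. Suppose that $Q+\rr=Q$ and that $\Z\rr$ has finitely many orbits on $Q$. Then
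\[
\sum_{X\subseteq Q}(-1)^{\ell(X)-1}=1,
\]
where $X$ runs over the periodic chains contained in $Q$.
\end{lemma}

\begin{proof}
Fix $\uu\in Q$, and put
\[
Q_0:=\{\qq\in Q\mid\qq\le\uu,\ \qq+\rr\not\le\uu\}.
\]
All entries of $\rr$ are positive, so $Q_0$ contains exactly one element of each orbit. For $\qq\in Q_0$, put
\[
U(\qq):=\{\pp\in Q\mid\qq<\pp,\ \ \pp\le\uu,\ \ \pp\le\qq+\rr\}.
\]
This set is closed under $\vee$, is contained in $Q_0$, and does not contain $\qq+\rr$.

Let $X\subseteq Q$ be a periodic chain of length $k$, and write $X\cap Q_0=\{\qq_0<\dots<\qq_{k-1}\}$. The vectors $\qq_0+\rr$ and $\qq_{k-1}$ are comparable, and $\qq_0+\rr\not\le\uu$. So $\qq_{k-1}<\qq_0+\rr$, and $\{\qq_1,\dots,\qq_{k-1}\}$ is a chain in $U(\qq_0)$. Conversely, an element $\qq_0\in Q_0$ and a chain $Y\subseteq U(\qq_0)$ arise in this way from exactly one periodic chain, namely $(\{\qq_0\}\cup Y)+\Z\rr$. By Lemma~\ref{l:cone}, the sum in question is therefore the number of $\qq\in Q_0$ with $U(\qq)=\emptyset$.

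We have $\uu\in Q_0$ and $U(\uu)=\emptyset$. Now let $\qq\in Q_0$ be different from $\uu$. Then $\uu\not\le\qq$, so there is a largest $j\ge0$ with $\uu-j\rr\not\le\qq$. The vector $\pp:=\qq\vee(\uu-j\rr)$ lies in $Q$ and satisfies $\qq<\pp\le\uu$. The maximality of $j$ gives $\uu-j\rr\le\qq+\rr$, and hence $\pp\le\qq+\rr$. So $\pp\in U(\qq)$, and the sum equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Consider the pairs $(\ff,X)$ in which $\ff\in\Z^V$, $X$ is a periodic chain, and $\Delta\qq\le\ff$ for all $\qq\in X$. A vector $\zz\in\Z^V$ acts on these pairs by
\[
(\ff,X)\mapsto(\ff+\Delta\zz,\ X+\zz).
\]
This action preserves the weight $(-1)^{\ell(X)-1}t^{|\ff|}$. We compute the total weight of the orbits in two ways.

First we group the orbits by the translation class of $X$. Taking successive differences along $X$ identifies these translation classes with necklaces. Let $X$ correspond to $\sigma$. The set $\Delta X$ is finite; let $\mm_X$ be its entrywise maximum. Translating $X$ by $\zz$ adds $\Delta\zz$ to $\mm_X$ and leaves $|\mm_X|$ unchanged. By translating so that $0\in X$, we see that $|\mm_X|=w(\sigma)$. In particular, the width does not depend on the rotation.

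If $X+\zz=X$, then $\mm_X+\Delta\zz=\mm_X$. So $\Delta\zz=0$, and $\zz$ fixes every $\ff$. Hence the orbits lying over $\sigma$ are in bijection with the vectors $\ff\ge\mm_X$. There are thus finitely many orbits in each degree, and their total weight is
\[
\frac1{(1-t)^n}\sum_\sigma(-1)^{\ell(\sigma)-1}t^{w(\sigma)}.
\]

Next we group the orbits by the class of $\ff$ in $\Z^V/\Delta\Z^V$. The stabilizer of $\ff$ is $\Z\rr$, which fixes every periodic chain. So the orbits lying over the class of $\ff$ are in bijection with the periodic chains in
\[
Q_\ff:=\{\qq\in\Z^V\mid\Delta\qq\le\ff\}.
\]
This set is nonempty exactly when the class of $\ff$ is effective. It is closed under $\vee$ by \eqref{e:join}. The map $\qq\mapsto\ff-\Delta\qq$ embeds $Q_\ff/\Z\rr$ in the finite set of nonnegative vectors with sum $|\ff|$. By Lemma~\ref{l:euler}, each effective class contributes $t^{|\ff|}$, and the total weight is $H(t)$.

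Comparing the two counts and using Lemma~\ref{l:hilbert}, we get
\[
(1-t)^{n-1}W_P(t)=\sum_\sigma(-1)^{\ell(\sigma)-1}t^{w(\sigma)}.
\]
Now put $t=1/y$, and use Proposition~\ref{p:growth} and $g+n-1=|E|$.
\end{proof}

For example, let $G$ have one edge from $u$ to $v$ and two edges from $v$ to $u$. Then $\rr=2\cdot\one_u+\one_v$. The necklaces are $(\rr)$, $(\one_u,\one_u+\one_v)$, $(2\cdot\one_u,\one_v)$ and $(\one_u,\one_u,\one_v)$, with widths $0,1,2,2$. So $\B(G,s;y)=(y^3-y^2-y+y)/(y-1)=y^2$.

\subsection{Recurrent configurations}
The formula for $\Cc(G,s;y)$ uses finite chains, in the manner of Postnikov and Shapiro~\cite{PS04}. Put $\rr_s:=\rr-\rr(s)\one_s$. For a finite chain $Y$, let $\mm_Y$ be the entrywise maximum of $0$ and the vectors $\Delta_s\qq$, $\qq\in Y$.

\begin{proposition}\label{p:Cformula}
Let $G$ be a strongly connected digraph, and let $s\in V$. Then
\[
\Cc(G,s;y)=\frac1{(y-1)^{n-1}}\sum_Y(-1)^{|Y|}\,y^{|E|-|\mm_Y|},
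\]
where $Y$ runs over all chains in $\{\qq\in\Z^V\mid0<\qq\le\rr_s\}$.
\end{proposition}

\begin{proof}
For a nonnegative $\ff\in Z_s$, let $U_\ff$ be the set of $\qq$ with $0<\qq\le\rr_s$ and $\Delta_s\qq\le\ff$. It is closed under $\vee$. If $\ff$ is the dual of a recurrent configuration, then $U_\ff$ is empty by Lemma~\ref{l:dual}.

Otherwise $\ff=\cc^*+\Delta_s\qq$ for some recurrent $\cc$ and some nonzero $\qq\in Z_s$. Then $\Delta_s\qq\le\ff$, and Lemma~\ref{l:dual} applied to $-\qq$ gives $\qq>0$. Let $j\ge0$ be largest with $\qq-j\rr_s\not\le0$. Since $\Delta_s\rr_s=-\rr(s)\Delta_s\one_s\ge0$, we have $\Delta_s(\qq-j\rr_s)\le\ff$. By \eqref{e:join} and the maximality of $j$, the vector $(\qq-j\rr_s)\vee0$ lies in $U_\ff$.

By the proof of Proposition~\ref{p:growth} and by Lemma~\ref{l:cone},
\[
W_K(t)=\sum_{\cc}t^{|\cc^*|}=\sum_{\ff}t^{|\ff|}\sum_{Y\subseteq U_\ff}(-1)^{|Y|}
=\sum_Y\frac{(-1)^{|Y|}t^{|\mm_Y|}}{(1-t)^{n-1}}.
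\]
Now put $t=1/y$.
\end{proof}

\subsection{The Eulerian case}\label{ss:eulerian}
We check that Theorem~\ref{t:formula} contains \cite[Theorem~1.3]{Chan}. Let $G$ be Eulerian. Then $\Delta_s\one_s=-\Delta_s\rr_s$, so $K(G,s)=P(G,s)$ and $\B(G,s;y)=\Cc(G,s;y)$.

Rotate each necklace so that $s$ occurs in its last part. Its proper partial sums are then the indicator vectors of nonempty sets $A_1\subsetneq\dots\subsetneq A_{k-1}\subseteq V\setminus\{s\}$. The Laplacian of the indicator vector of $A_j$ is nonpositive outside $A_j$. At $v\in A_j$ it counts the edges from $V\setminus A_j$ to $v$. So $w(\sigma)$ is the number of edges that enter at least one $A_j$, and
\[
y^{|E|-w(\sigma)}=\sum_S(y-1)^{|S|},
\]
summed over the sets $S\subseteq E$ that contain no such edge.

Now fix $S$. The nonempty subsets of $V\setminus\{s\}$ that no edge of $S$ enters are closed under union. There are none exactly when $S$ contains a spanning arborescence rooted at $s$. By Lemma~\ref{l:cone}, the right side of Theorem~\ref{t:formula} is the sum of $(y-1)^{|S|-n+1}$ over these sets $S$. This is the greedoid polynomial of the branching greedoid.

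\section{Greedoids from order ideals}\label{s:greedoid}

In this section we prove Theorem~\ref{t:greedoid}. We pass from a group to an order ideal, then to a shifted order ideal, and then to a greedoid.

\subsection{Shifted order ideals}
An \emph{order ideal} is a finite nonempty set $M\subseteq\N^d$ such that $\mm\in M$ and $0\le\mm'\le\mm$ imply $\mm'\in M$. Put $h_M(t):=\sum_{\mm\in M}t^{|\mm|}$. The coefficient sequences of these polynomials are the \emph{$O$-sequences}. We call $M$ \emph{shifted} if $\mm-\one_i+\one_j\in M$ whenever $\mm\in M$, $i<j$ and $\mm(i)>0$.

The next two lemmas are standard. The first is the minimum distance diagram of Wong and Coppersmith~\cite{WC74}. The second is a weak form of Macaulay's theorem, proved by compression.

\begin{lemma}\label{l:ideal}
Let $A$ be a finite abelian group with generators $a_1,\dots,a_d$. There is an order ideal $M\subseteq\N^d$ such that $\mm\mapsto\sum_i\mm(i)a_i$ is a bijection $M\to A$, and the image of $\mm$ has length $|\mm|$. In particular, $h_M=W$.
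\end{lemma}

\begin{proof}
Order $\N^d$ by the sum of the entries, and break ties lexicographically. This order is compatible with addition. Let $M$ consist of the first representative of each element of $A$. Suppose that $\mm\in M$, that $0\le\mm'\le\mm$, and that an earlier vector $\mm''$ represents the same element as $\mm'$. Then $\mm-\mm'+\mm''$ is earlier than $\mm$ and represents the same element as $\mm$, which is impossible. So $\mm'\in M$.
\end{proof}

\begin{lemma}\label{l:compress}
For every order ideal $M\subseteq\N^d$ there is a shifted order ideal $M'\subseteq\N^d$ with $h_{M'}=h_M$.
\end{lemma}

\begin{proof}
Fix $i<j$. Let $\zz$ be a choice of the other $d-2$ entries, and let $k\ge0$. Let $M(\zz,k)$ be the set of $a\in\{0,\dots,k\}$ such that $M$ contains the vector with entry $a$ at $i$, entry $k-a$ at $j$, and $\zz$ elsewhere. Replace every $M(\zz,k)$ by the initial segment of $\N$ of the same size. This gives a set $M'$ with $h_{M'}=h_M$.

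We claim that $M'$ is an order ideal. It is closed under lowering $\zz$, since $M(\zz,k)\subseteq M(\zz',k)$ for $0\le\zz'\le\zz$. Now let $k\ge1$ and $\mu:=|M(\zz,k)|$. If $\mu=k+1$, then $|M(\zz,k-1)|=k$. Otherwise choose $b\in\{0,\dots,k\}\setminus M(\zz,k)$. The map that fixes each $a<b$ and sends each $a>b$ to $a-1$ embeds $M(\zz,k)$ in $M(\zz,k-1)$. In both cases $|M(\zz,k-1)|\ge\min(\mu,k)$. Lowering entry $i$ or $j$ of a vector counted by $M'(\zz,k)$ gives a vector whose entry at $i$ is less than $\min(\mu,k)$. That vector lies in $M'$, and the claim follows.

If $M$ is not shifted, then for some $i<j$ this operation strictly increases the integer $\sum_{\mm\in M}\sum_l l\,\mm(l)$. That integer is at most $d\sum_{\mm\in M}|\mm|$, which does not change. So finitely many operations produce a shifted order ideal.
\end{proof}

\subsection{The greedoid of a shifted order ideal}
Write $[N]:=\{1,\dots,N\}$. For $X=\{x_1<\dots<x_k\}\subseteq[N]$ with $k\le d$, the \emph{gap vector} of $X$ is
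\[
\gamma(X):=(x_1-1,\ x_2-x_1-1,\ \dots,\ x_k-x_{k-1}-1,\ 0,\dots,0)\in\N^d.
\]
Encodings of this kind are used to turn order ideals into shellable complexes in~\cite{BFS87,ABG17}. What we need in addition is the exchange axiom.

\begin{proposition}\label{p:shifted}
Let $d\ge1$, let $M\subseteq\N^d$ be a shifted order ideal, and let $N\ge d+\deg h_M$. Then
\[
\F:=\{X\subseteq[N]\mid|X|\le d,\ \gamma(X)\in M\}
\]
is the family of feasible sets of an interval greedoid $\Gamma(M,N)$ of rank $d$. The map $\gamma$ is a bijection from its bases to $M$, and $\ext(B)=N-d-|\gamma(B)|$. Hence
\[
\lambda(\Gamma(M,N);y)=y^{N-d}h_M(1/y).
\]
\end{proposition}

\begin{proof}
We start with three closure properties.

(a) \emph{Every initial segment of a set in $\F$ lies in $\F$.} Its gap vector is obtained by replacing some entries with zero.

(b) \emph{If $X\in\F$, $|X|<d$ and $x<\max X$, then $X+x\in\F$.} We may assume that $x\notin X$. Write $\gamma(X)=(m_1,\dots,m_k,0,\dots,0)$, and suppose that $x$ lies in the $i$-th gap. Then
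\[
\gamma(X+x)=(m_1,\dots,m_{i-1},a,b,m_{i+1},\dots,m_k,0,\dots,0),\qquad a+b=m_i-1.
\]
This vector is obtained from $\gamma(X)$ by lowering entry $i$ by one and moving units to the right. It lies in $M$ because $M$ is a shifted order ideal.

(c) \emph{If $X,Y\in\F$ and $|X\cup Y|\le d$, then $X\cup Y\in\F$.} We may assume that both sets are nonempty and that $\max X\le\max Y$. Add the elements of $X\setminus Y$ to $Y$ one at a time, using (b).

We have $\emptyset\in\F$, and (a) gives the second greedoid axiom. Let $X,Y\in\F$ with $|X|>|Y|$, and put $x:=\min(X\setminus Y)$. Let $X'$ be the initial segment of $X$ that ends at $x$. Then $Y+x=Y\cup X'$, which lies in $\F$ by (a) and (c). So $\F$ defines a greedoid, and (c) shows that it is an interval greedoid. Its rank is $d$, since $[d]\in\F$.

A $d$-element set $B$ is determined by $\gamma(B)$, and $\max B=d+|\gamma(B)|$. Since $N\ge d+\deg h_M$, the map $\gamma$ is a bijection from the bases to $M$.

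By (a), $\pi(B)$ is the increasing ordering of $B$. So every $x>\max B$ is externally active. Now let $x\notin B$ with $x<\max B$, and put $B':=B-\max B+x$. If $x=\max B'$, then $\gamma(B')\le\gamma(B)$, so $B'\in\F$. Otherwise $B'\in\F$ by (a) and (b). As $\pi(B')$ precedes $\pi(B)$, the element $x$ is not externally active. Hence $\ext(B)=N-\max B=N-d-|\gamma(B)|$. The last formula follows from \eqref{e:activity}.
\end{proof}

\subsection{Removing the sink}
To make the construction independent of $s$, we replace compression by a generic change of coordinates. Let $R:=\mathbb C[x_1,\dots,x_n]$, with the graded reverse lexicographic order in which $x_1>\dots>x_n$. We use the following theorems of Macaulay, Galligo, and Bayer and Stillman.

\begin{lemma}[{\cite[Chapter~15]{Eis95}}]\label{l:gin}
Let $I\subsetneq R$ be a homogeneous ideal.
\begin{enumerate}
\item For all $\theta$ in a nonempty Zariski open subset of $GL_n(\mathbb C)$, the initial ideal of $\theta I$ is the same monomial ideal $\gin(I)$. It has the same Hilbert series as $I$.
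\item If a monomial $u\in\gin(I)$ is divisible by $x_j$ and $i<j$, then $x_iu/x_j\in\gin(I)$.
\item The variable $x_n$ is a nonzerodivisor modulo a homogeneous ideal if and only if it is a nonzerodivisor modulo its initial ideal. \qed
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:greedoid}]
Number the edges, so that $E=[N]$ and $N-(n-1)=g$.

(ii) Lemmas~\ref{l:ideal} and~\ref{l:compress} give a shifted order ideal $M\subseteq\N^{n-1}$ with $h_M=W_K$. Put $\Gamma(G,s):=\Gamma(M,N)$, and apply Propositions~\ref{p:growth} and~\ref{p:shifted}.

(i) Identify $V$ with $[n]$. Let $I\subseteq R$ be the span of the binomials $x^\ff-x^{\ff'}$ with $\ff-\ff'\in\Delta\Z^V$. This is a homogeneous ideal, the homogeneous toppling ideal of~\cite{PPW13}. The effective classes form a basis of $R/I$, so its Hilbert series is $H(t)$. Multiplication by a variable maps this basis injectively to itself, so each variable is a nonzerodivisor modulo $I$.

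It follows that each of the finitely many associated primes of $I$ meets the space of linear forms in a proper subspace. Hence $x_n$ is a nonzerodivisor modulo $\theta I$ for generic $\theta$. By Lemma~\ref{l:gin}(iii), it is a nonzerodivisor modulo $\gin(I)$. The exponent vectors of the monomials outside $\gin(I)$ therefore form a set $M_G\times\N$ with $M_G\subseteq\N^{n-1}$. By Lemma~\ref{l:gin}(i) and Lemma~\ref{l:hilbert},
\[
\sum_{\mm\in M_G}t^{|\mm|}=(1-t)H(t)=W_P(t)
\]
for every $s$. So $M_G$ is finite, and it is a shifted order ideal by Lemma~\ref{l:gin}(ii). Put $\Gamma(G):=\Gamma(M_G,N)$, and apply Propositions~\ref{p:growth} and~\ref{p:shifted}.

Renumbering the vertices is a linear change of coordinates, which does not affect $\gin(I)$. So $\Gamma(G)$ depends only on $G$ and on the numbering of the edges, and its isomorphism type depends only on $G$.
\end{proof}

\begin{remark}
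The proof of (ii) is bijective. Each compression comes with the increasing bijections $M(\zz,k)\to M'(\zz,k)$. Composing the maps sends a recurrent configuration $\cc$ to a basis of external activity $\lvl(\cc)+\outdeg(s)$. Starting from $P(G,s)$ gives the same for recurrent classes.
\end{remark}

\subsection{Characterization of greedoid polynomials}

\begin{theorem}\label{t:Oseq}
Let $1\le d\le N$. A polynomial is the greedoid polynomial of a greedoid of rank $d$ on $N$ elements if and only if it equals $y^{N-d}h_M(1/y)$ for some order ideal $M\subseteq\N^d$ with $\deg h_M\le N-d$.
\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{l:compress} and Proposition~\ref{p:shifted}.

Necessity is a direct combination of two known results. The complements of the bases are the facets of a shellable simplicial complex~\cite{BKL85}; see also \cite{BZ92}. By the definition of the greedoid polynomial, the $h$-vector of this complex satisfies $\lambda(\Gamma;y)=\sum_ih_iy^{N-d-i}$. The $h$-vector of a shellable complex is an $O$-sequence~\cite[Chapter~II, Section~3]{Sta96}. A corresponding order ideal uses only $h_1$ coordinates. Finally $h_1\le d$, because the complex has at most $N$ vertices and its facets have size $N-d$.
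\end{proof}

\section{Limits of the extension}\label{s:limits}

\subsection{Realizing growth polynomials}
Perkinson, Perlman and Wilmes~\cite[Theorem~4.11]{PPW13} showed that every lattice of full rank is a reduced Laplacian lattice. Farrell and Levine~\cite{FL16} gave a version for the full Laplacian, with edge multiplicities bounded in terms of the order of the quotient. We need a variant that realizes both lattices at once, and whose size depends on the exponent of the group instead of its order.

\begin{proposition}\label{p:realize}
Let $A$ be a finite abelian group with generators $a_1,\dots,a_d$ and growth polynomial $W$, and let $b\ge1$ satisfy $bA=0$. There is a loopless strongly connected digraph $G$ with $d+1$ vertices and at most $b(d^2+1)$ edges, and a vertex $s$, such that $W_K=W_P=W$.
\end{proposition}

\begin{proof}
Put $a_{d+1}:=0$. For $0\le j\le d$, let $A_j$ be the subgroup generated by the differences of $a_1,\dots,a_{j+1}$. Then $A_0=0$ and $A_d=A$. The group $A_j/A_{j-1}$ is generated by $a_j-a_{j+1}$, so its order $k_j$ is at most $b$. The group $A_{j-1}$ is generated by the elements $a_j-a_i$ with $i<j$. Hence there are integers $0\le c_{ij}<b$ with
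\begin{equation}\label{e:relation}
k_j(a_j-a_{j+1})+\sum_{i<j}c_{ij}(a_j-a_i)=0\qquad(1\le j\le d).
\end{equation}

Let $G$ have vertices $v_1,\dots,v_{d+1}$, and put $s:=v_{d+1}$. For $j\le d$, draw $k_j$ edges from $v_j$ to $v_{j+1}$, and $c_{ij}$ edges from $v_j$ to $v_i$ for each $i<j$. Draw $b$ edges from $s$ to $v_1$. This digraph is strongly connected and satisfies the bound on the number of edges.

Let $\varphi:Z_s\to A$ be the surjection with $\varphi(\one_{v_i})=a_i$. By \eqref{e:relation} and $ba_1=0$,
\[
\Delta_sZ_s\subseteq\Delta_s\Z^V\subseteq\ker\varphi.
\]
An edge raises the index of a vertex by at most one. So a simple path from $v_1$ to $s$ visits $v_1,v_2,\dots,v_{d+1}$ in this order, and every spanning tree oriented toward $s$ is such a path. By Lemma~\ref{l:group}, the index of $\Delta_sZ_s$ in $Z_s$ is $k_1\cdots k_d=|A|$. The three lattices are therefore equal, and $\varphi$ identifies both $K(G,s)$ and $P(G,s)$ with $A$, together with their generators.
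\end{proof}

With Proposition~\ref{p:growth}, this shows that, up to powers of $y$, the Biggs-Merino polynomials are exactly the reversed growth polynomials of finite abelian groups.

\begin{lemma}\label{l:subdivide}
Subdividing an edge of $G$ changes neither $\B(G,s;y)$ nor $\Cc(G,s;y)$.
\end{lemma}

\begin{proof}
Subdivide an edge from $u$ to $v$ by a new vertex $x$. In each of the two groups, the relation given by $x$ reads $\one_x=\one_v$, where $\one_s$ is read as $0$. Eliminating $\one_x$ gives back the old presentation. The new generator is zero or repeats an old one, so lengths do not change. Neither does $g$. Now apply Proposition~\ref{p:growth}.
\end{proof}

\subsection{Branching greedoids}
Let $D$ be a digraph with root $o$. Delete the vertices that are not reachable from $o$, and add an edge from every remaining vertex to $o$. This only removes and adds edges that lie in no feasible set, so it changes the greedoid polynomial by a power of $y$. We may therefore assume that $D$ is strongly connected.

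For a nonempty $A\subseteq V(D)\setminus\{o\}$, let $\mu_A(v)$ be the number of edges from $V(D)\setminus A$ to $v$ if $v\in A$, and $0$ otherwise. The set of \emph{reverse parking functions} is the order ideal
\[
\Park(D):=\{\ff\in\N^{V(D)\setminus\{o\}}\mid\ff\not\ge\mu_A\text{ for all }A\}.
\]
By \cite[Theorem~1.2]{Chan}, the greedoid polynomial of the branching greedoid of $D$ is a power of $y$ times $h_{\Park(D)}(1/y)$. Both $h_{\Park(D)}$ and any growth polynomial have constant term $1$. So we must decide whether $W_P$ and $W_K$ have the form $h_{\Park(D)}$.

\begin{lemma}\label{l:fewterms}
If the coefficient of $t$ in $h_{\Park(D)}(t)$ is $3$, then $(1-t)^3h_{\Park(D)}(t)$ has at most $128$ nonzero coefficients.
\end{lemma}

\begin{proof}
The order ideal $\Park(D)$ is supported on a set $T$ of three vertices. Call $A$ \emph{relevant} if $\mu_A$ is supported on $T$. Then $\Park(D)$ consists of the $\ff\in\N^T$ with $\ff\not\ge\mu_A$ for all relevant $A$. A relevant set meets $T$, since $0\in\Park(D)$.

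Enlarging $A$ cannot increase $\mu_A(v)$ for $v\in A$. So if $A$ and $A'$ are relevant and $A\cap T=A'\cap T$, then $A\cup A'$ is relevant and $\mu_{A\cup A'}\le\mu_A,\mu_{A'}$. It therefore suffices to keep at most one relevant set for each of the seven nonempty subsets of $T$. Inclusion-exclusion over these conditions writes $(1-t)^3h_{\Park(D)}(t)$ as a signed sum of at most $2^7$ monomials.
\end{proof}

\begin{lemma}\label{l:example}
Let $m\ge3$, and let $W$ be the growth polynomial of $(\Z/3m\Z)^2$ with generators $(0,1)$, $(1,0)$ and $(1,3)$. Then the coefficient of $t$ in $W$ is $3$, and $(1-t)^3W(t)$ has at least $2m-5$ nonzero coefficients.
\end{lemma}

\begin{proof}
The generators are distinct and nonzero, which gives the first claim.

Let $0\le i,z<3m$. An expression for $(i,z)$ uses the last two generators a total number of times that is congruent to $i$ modulo $3m$. There is an expression of length $i+z<i+3m$, so in a shortest one this number is exactly $i$. Hence
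\[
\|(i,z)\|=i+\min_{0\le a\le i}\big((z-3a)\bmod3m\big).
\]
The minimum is $z\bmod3$ if $z<3\min(i,m)$, and is $z-3i$ otherwise. Therefore
\[
W(t)=\sum_{i=0}^{m-1}t^i\,\frac{1-t^{3m-3i}}{1-t}+(1+t+t^2)\sum_{i=0}^{3m-1}\min(i,m)\,t^i.
\]
Multiplying by $(1-t)^3$ gives
\begin{align*}
(1-t)^3W(t)={}&(1-t)(1-t^m)-(1-t)^2\sum_{i=0}^{m-1}t^{3m-2i}\\
&+(1-t^3)\big(t-t^{m+1}-mt^{3m}+mt^{3m+1}\big).
\end{align*}
For $m+5\le k\le3m-1$, only the second summand contributes to the coefficient of $t^k$, and it contributes $\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:branching}]
Apply Proposition~\ref{p:realize} to the group of Lemma~\ref{l:example} with $m=67$. We get a digraph with four vertices and $W_K=W_P=W$. The polynomial $(1-t)^3W(t)$ has at least $129$ nonzero coefficients, so $W$ is not of the form $h_{\Park(D)}$, by Lemma~\ref{l:fewterms}. For $n>4$, perform $n-4$ subdivisions and use Lemma~\ref{l:subdivide}.

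Now let $n\le3$. Each of $K(G,s)$ and $P(G,s)$ has two generators, after adding the generator $0$ if $n=2$. Let $M\subseteq\N^2$ be given by Lemma~\ref{l:ideal}. It is classical that $M$ is a rectangle or an L-shape~\cite{WC74}, and we recall why.

Let $\uu$ be a minimal element of $\N^2\setminus M$ with both entries positive, and let $\ff\in M$ represent the same group element. If $\ff(i)>0$, then $\uu-\one_i$ and $\ff-\one_i$ are distinct elements of $M$ that represent the same element, which is impossible. So $\uu$ represents $0$. If $\uu'$ were a second such minimal element, say with $\uu(1)<\uu'(1)$ and $\uu(2)>\uu'(2)$, then $(\uu'(1)-\uu(1),0)$ and $(0,\uu(2)-\uu'(2))$ would be distinct elements of $M$ representing the same element. So there is at most one such $\uu$.

It follows that there are integers $1\le c_i\le b_i$ such that $M$ consists of the vectors that lie above none of $(b_1,0)$, $(0,b_2)$ and $(c_1,c_2)$. Let $D$ have vertices $o,1,2$. For $i=1,2$, draw $c_i$ edges from $o$ to $i$, draw $b_i-c_i$ edges from $3-i$ to $i$, and draw one edge from $i$ to $o$. Then $\Park(D)=M$.
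\end{proof}

\subsection{Computational complexity}
Digraphs are given by their lists of edges. We reduce from the covering radius problem for linear codes.

\begin{lemma}[McLoughlin~\cite{McL84}; see also~\cite{GMR05}]\label{l:cover}
The following problem is $\Pi_2^p$-complete. Given vectors $a_1,\dots,a_d$ that span $\mathbb F_2^m$ and an integer $\rho\ge0$, decide whether every vector of $\mathbb F_2^m$ is a sum of at most $\rho$ of them. \qed
\end{lemma}

In the \emph{sinkless game}, a configuration is a vector in $\N^V$, and every vertex $v$ with at least $\outdeg(v)$ chips may fire. A configuration is \emph{stable} if no vertex may fire, and \emph{non-terminating} if no stable configuration can be reached from it. It is \emph{sinkless recurrent} if it is not stable and can be reached back from every configuration that it reaches.

\begin{lemma}\label{l:minchips}
The least number of chips in a non-terminating configuration is $g-\deg W_P$.
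\end{lemma}

\begin{proof}
A sinkless recurrent configuration is non-terminating. Conversely, a non-terminating configuration reaches finitely many configurations, all with the same number of chips. Any terminal strong component of the reachability relation on them consists of sinkless recurrent configurations. By \cite[Theorem~3.7]{Chan}, the series $\B(G,s;y)/(1-y)$ counts the sinkless recurrent configurations modulo $\Delta\Z^V$ by their number of chips. By Proposition~\ref{p:growth}, its lowest term has degree $g-\deg W_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
If $k>g$, then the answer is no in (i) and (ii), and yes in (iii). Let $0\le k\le g$. By Proposition~\ref{p:growth} and Lemma~\ref{l:minchips}, problems (i) and (iii) ask whether $\deg W_P\ge g-k$, and problem (ii) asks whether $\deg W_K\ge g-k$.

We have $\deg W_P\ge j$ exactly when there is a nonnegative $\ff\in Z_s$ with $|\ff|=j$ such that $\ff-\ff'\notin\Delta_s\Z^V$ for all nonnegative $\ff'\in Z_s$ with $|\ff'|<j$. The same holds for $W_K$ and $\Delta_sZ_s$. Membership in an integer lattice can be tested in polynomial time~\cite{KB79}. So all three problems lie in $\Sigma_2^p$.

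For hardness, take an instance of the problem in Lemma~\ref{l:cover}, and let $W$ be the growth polynomial of $\mathbb F_2^m$ with generators $a_1,\dots,a_d$. Deciding whether $\deg W\ge\rho+1$ is the complementary problem, so it is $\Sigma_2^p$-complete. Apply Proposition~\ref{p:realize} with $b=2$. The numbers $k_j$ and $c_{ij}$ in \eqref{e:relation} are found by Gaussian elimination, and the digraph has $O(d^2)$ edges. Subdivide every edge. By Lemma~\ref{l:subdivide}, we have built in polynomial time a simple strongly connected digraph with $W_K=W_P=W$.

If $\rho\ge g$, then $\deg W\le\rho$, and we output a fixed negative instance. Otherwise we put $k:=g-\rho-1$. Each of the three problems then has a positive answer exactly when $\deg W\ge\rho+1$.
\end{proof}

We follow Ikenmeyer, Pak and Panova~\cite{IPP24} in using the hardness of non-vanishing to rule out combinatorial interpretations.

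\begin{corollary}\label{c:nogo}
Each of the following statements implies that the polynomial hierarchy collapses to $\NP$. The same holds with $\Cc$ in place of $\B$.
\begin{enumerate}
\item The coefficient of $y^k$ in $\B(G,s;y)$, as a function of $(G,s,k)$, lies in $\SP$.
\item There are greedoids $\Gamma_{G,s}$ with $\lambda(\Gamma_{G,s};y)=\B(G,s;y)$ such that, given $(G,s)$, the ground set can be listed and the feasibility of a set can be tested in polynomial time.
\item There is a polynomial-time algorithm that, given $(G,s)$, outputs an identity
\[
\B(G,s;y)=p_0(y)+\sum_ip_i(y)\,\B(G_i,s_i;y),
\]
where all $p_i$ lie in $\N[y]$ and each $G_i$ is strongly connected with fewer edges than $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:hard}, it suffices to show that each statement places the non-vanishing of a coefficient in $\NP$, since then $\Sigma_2^p=\NP$. For (i) this is immediate.

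For (ii), a basis $B$ with $\ext(B)=k$ is a certificate, by \eqref{e:activity}. A feasible set is a basis exactly when no single element can be added to it. By the exchange axiom, $\pi(B)$ is found by repeatedly appending the smallest element of $B$ that preserves feasibility. So $\ext(B)$ can be computed with polynomially many feasibility tests.

For (iii), a certificate is a branch of the recursion that ends at a term $p_0$, together with a monomial of each polynomial $p_i$ met along it, such that the exponents sum to $k$. The branch has length at most $|E|$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

For Eulerian digraphs, the branching greedoid has a polynomial-time feasibility test. Corollary~\ref{c:nogo} concerns running times that are polynomial in $|E|$, whereas $|\rr|$ can be exponential in $|E|$. This leaves room for a statement between Chan's theorem and Theorem~\ref{t:greedoid}.

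\begin{question}
Can the greedoids in Theorem~\ref{t:greedoid} be chosen so that feasibility is decidable in time polynomial in $|E|$ and $|\rr|$?
\end{question}

Theorem~\ref{t:formula} is an inclusion-exclusion formula valid for all strongly connected digraphs, and Corollary~\ref{c:nogo} addresses recurrences without subtraction. We have not settled the remaining case of \cite[Question~6.3]{Chan}.

\begin{question}
Does the Biggs-Merino polynomial satisfy a deletion-contraction recurrence in which negative coefficients are allowed?
\end{question}

\end{document}
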